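# Maximum Common Contractions of Phylogenetic Networks of Any Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine how the level of two phylogenetic networks governs the complexity of finding their maximum common contraction. An $O(n^5)$ algorithm was known for weakly galled trees (networks of level 1) without degree-2 nodes. We solve this case in linear time. We also give a $2^{O(k)}n^2$ algorithm for level-$k$ networks without degree-2 nodes, and show that both factors are essentially optimal under standard hypotheses. When degree-2 nodes are allowed, we obtain time $O(n^2)$ for weakly galled trees and $n^{O(k)}$ for level $k$, and we prove that the problem becomes W[1]-hard. Finally, the level cannot be replaced by treewidth or scanwidth: the problem is NP-hard on binary networks of treewidth 2 and scanwidth at most 3.

## 1 Introduction

Different reconstruction methods often return different phylogenetic networks for the same data, and one would like to know what structure these networks share. For trees, the Robinson–Foulds distance [2] answers this question by contracting edges until the two trees agree, and it can be computed in linear time [3].

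Marchand, Tahiri, Golpaigani Fard, Tremblay-Savard and Lafond [1] carried this idea over to networks. They proved that the resulting problem, Maximum Common Network Contraction (MCNC), is NP-hard, even when all degrees are at most 10. Their main algorithm solves it in time $O(n^5)$ on weakly galled trees without degree-2 nodes, and we know of no later improvement. They left open the complexity for binary networks, and for the parameters level, treewidth and scanwidth.

In this work, we answer these four questions and improve the running time for weakly galled trees. The results are as follows.

| Networks | Running time | Lower bound |
|---|---|---|
| weakly galled, no degree-2 nodes | $O(n)$ (Thm. 17) | size of the input |
| weakly galled | $O(n^2)$ (Thm. 14) | no $O(n^{2-\varepsilon})$ under SETH (Thm. 7) |
| level $k$, no degree-2 nodes | $2^{O(k)}n^2$ (Thm. 14) | no $2^{o(k)}n^{O(1)}$ under ETH, no $g(k)n^{2-\varepsilon}$ under SETH (Thm. 7) |
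| level $k$ | $n^{O(k)}$ (Thm. 14) | W[1]-hard, no $g(k)n^{o(k/\log k)}$ under ETH (Thm. 6) |
| binary, treewidth 2, scanwidth $\le3$ | | NP-hard (Thm. 5) |

Here ETH and SETH are the Exponential-Time Hypothesis and its strong form, and $g$ is any computable function.

Processing a network block by block is the usual way to exploit its level, as was done for agreement subnetworks in [4]. The difficulty here is that a block of one network may have to be matched against pieces of several blocks of the other, and can be cut in $n^{\Theta(k)}$ ways. We show that only $2^{O(k)}$ ways of passing a piece to a subproblem matter, and that the remaining cut positions are found by a minimum cut computation.

**Related works outside of phylogenetics.** Contractibility is NP-hard for unlabeled trees [6]. Parameterized results for common contractions appear in [7], and for contractibility in [7, 8]. These two papers concern undirected graphs in which every vertex is labeled, which is a different problem. We use Picard's reduction of closure problems to minimum cuts [9]. Our linear-time algorithm represents clusters as intervals, as in Day's algorithm [3] and in the search for common intervals of two permutations [10].

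## 2 Contractions and linked pairs

### 2.1 Preliminaries

A *network* is a directed acyclic graph (DAG) with a single source, the *root*, whose sinks are labeled *leaves* of in-degree 1. The set of non-leaf nodes of $\mathcal N$ is $I(\mathcal N)$. A *degree-2 node* has exactly one parent and one child. A network is *binary* if its root has two children and its other non-leaf nodes have total degree 3.

Connectivity always ignores directions. A set of nodes is *closed* if it contains the children of its members. A *block* is a bridge or a maximal 2-connected subgraph. The *reticulation number* of a connected graph is $|E|-|V|+1$, and the *level* of a network is the largest reticulation number of a block. Weakly galled trees are the networks of level at most 1.

Throughout, $\mathcal N_1$ and $\mathcal N_2$ have the same leaves, at most $n$ nodes each, and level at most $k$, where $k\ge1$. A *contraction* of a network is obtained by repeatedly contracting edges between non-leaf nodes, merging parallel edges and never creating a directed cycle. MCNC asks for a common contraction $\mathcal M$ with as many nodes as possible. It determines the dissimilarity
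$$\delta_{\rm MCC}(\mathcal N_1,\mathcal N_2)=|I(\mathcal N_1)|+|I(\mathcal N_2)|-2|I(\mathcal M)|.$$

### 2.2 Witness structures as maps

Let $H$ be a DAG with a single source. A *contraction map* from $H$ to a DAG $M$ is a surjection $f:V(H)\to V(M)$ such that:

- each *witness set* $f^{-1}(z)$ is connected;
- the edges of $M$ are exactly the pairs $(f(x),f(y))$ with $(x,y)\in E(H)$ and $f(x)\ne f(y)$.

An edge whose ends have different images is *cut*. The *support* of $f$ is the set of nodes not mapped to the root of $M$.

A *linked pair* consists of two such DAGs $H_1,H_2$ and a set $\Lambda\subseteq V(H_1)\times V(H_2)$ of *links*. The two ends of a link are *partners*, and a node with a partner is *linked*. A *solution* is a pair $f=(f_1,f_2)$ of contraction maps onto the same DAG $M$ that give partners the same image. Its *value* is $|V(M)|-1$.

From now on, $H_i$ is $\mathcal N_i$ without its leaves, and $\Lambda$ links the two parents of each leaf. Every sink of $H_i$ is then linked. By the characterization of contractions through witness structures [1, Proposition 5], the common contractions of $\mathcal N_1$ and $\mathcal N_2$ are the solutions of this linked pair, with the leaves put back.

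Two consequences of acyclicity are used throughout.

- **(O1)** A directed path with both ends in a witness set lies in that set. In particular, supports are closed.
- **(O2)** Add to the disjoint union of $H_1$ and $H_2$ two opposite edges for each link, and call the strong components *atoms*. Every solution is constant on each atom.

**Lemma 1 (gluing).** *Let $f,f'$ be solutions, and let $X_i$ be the support of $f_i'$. Suppose that $f_i$ cuts no edge with head in $X_i$, and that its witness sets remain connected when $X_i$ is deleted. Then some solution cuts exactly the edges cut by $f$ or $f'$, and its value is the sum of their values.*

*Proof.* Let $M,M'$ be the two images, and let $K$ be a component of $M'$ minus its root. The preimage of $K$ in $H_i$ is connected and closed. The map $f_i$ takes a single value $z_i$ on this preimage and on the parents of its nodes. The preimage in $H_1$ contains a sink, whose partner lies in the preimage in $H_2$, so $z_1=z_2$.

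Attach each $K$ to $M$, with this node in the role of the root of $M'$. The maps equal to $f'_i$ on $X_i$ and to $f_i$ elsewhere are contraction maps onto the resulting DAG. They respect the links, since a link has both ends or no end in $X_1\cup X_2$. ∎

For closed sets $Y_i\subseteq V(H_i)$ avoiding the roots, let $F(Y_1,Y_2)$ be the best value of a solution whose supports lie in $Y_1$ and $Y_2$.

**Lemma 2.** *$F(Y_1,Y_2)=\sum F(D_1,D_2)$, where $D_i$ ranges over the components of $Y_i$.*

*Proof.* In a solution for $(Y_1,Y_2)$, each component of $M$ minus its root has its preimages in one pair $(D_1,D_2)$. Keeping the components of one pair and contracting the rest into the root gives a solution for that pair. This proves "$\le$".

Solutions for different pairs have disjoint supports. Otherwise they would share a sink of, say, $H_1$, whose partner would lie in two components of $Y_2$. The complement of a closed set is connected, so Lemma 1 glues these solutions one at a time. ∎

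### 2.3 Blocks

Each block $B$ of $H_i$ has a unique source $r_B$. We put $B^\circ=V(B)\setminus\{r_B\}$. Each non-root node lies in $B^\circ$ for exactly one block $B$, which contains all edges entering it. A block $B'$ is a *child* of $B$ if $r_{B'}\in B^\circ$.

Let $T(u)$ consist of $u$ and the nodes that $u$ separates from the root, and let $B^{\downarrow}$ be the disjoint union of the sets $T(u)$, $u\in B^\circ$. The components of $T(u)-u$ are the sets $B'^{\downarrow}$ with $r_{B'}=u$. Define the projection $\pi_B(x)=u$ for $x\in T(u)$ with $u\in B^\circ$, and $\pi_B(x)=r_B$ for $x\notin B^\downarrow$. The set $\pi_B^{-1}(u)$ is attached to the rest of the graph only through $u$. Hence the intersection of a connected set with $B$ is connected.

In a block, the in-degrees exceed 1 by at most $k$ in total. There are thus at most $k$ sinks, and the out-degrees exceed 1 by at most $2k$ in total. So a block is an edge-disjoint union of $O(k)$ directed paths, its *threads*, whose interior nodes have one parent and one child in the block.

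**Lemma 3.** *Let $f$ be a solution with image $M$, and let $B_i$ be a block of $H_i$.*

*(a) Each component of $M-f_i(B_i)$ has its preimage in $\pi_{B_i}^{-1}(u)-u$ for a single $u\in B_i$, and $f_i(u)$ is its only neighbor. Every node of $\pi_{B_i}^{-1}(u)$ is mapped to $f_i(u)$ or into a component with this neighbor.*

*(b) Suppose that $Q=f_1(B_1)\cap f_2(B_2)$ contains the root of $M$. Then every component of $M-Q$ is a component of $M-f_1(B_1)$ or of $M-f_2(B_2)$, and it is closed.*

*Proof.* (a) The preimage of a component is connected and avoids $B_i$, so it lies in one set $\pi_{B_i}^{-1}(u)-u$. A witness set that meets both $\pi_{B_i}^{-1}(u)$ and $B_i$ contains $u$. Both claims follow.

(b) Let $K_i$ be a component of $M-f_i(B_i)$, with neighbor $z_i$. If $z_1\in K_2$ and $z_2\in K_1$, then $K_1\cup K_2$ has no neighbor. This is impossible, since it avoids the root. So assume $z_1\notin K_2$. Then $K_2$ is either contained in $K_1$, or disjoint from it and not adjacent to it. The components of $M-Q$ are therefore the maximal sets among all these components. Each is reached from the root only through its neighbor, so an edge back to that neighbor would create a cycle. ∎

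## 3 Hardness of finding maximum common contractions

### 3.1 Hardness with bounded width or few reticulations

We reduce from the following problem.

> **Binary CSP**
> **Input:** Variables with values in $\{1,\dots,D\}$, and $q$ constraints, each listing the allowed pairs of values for two variables.
> **Question:** Does some assignment satisfy all constraints?

It is NP-hard, and W[1]-hard with parameter $q$, as it contains Clique. Under ETH, it cannot be solved in time $g(q)N^{o(q/\log q)}$ on inputs of size $N$ [11]. We assume that $D\ge2$, that each variable occurs in a constraint, and that each list has at least two entries (repetitions are allowed).

**Tracks.** Call the variables and the constraints *selectors*. The *options* of a variable are its values, and those of a constraint are the entries of its list. A *track* for a selector with $m$ options is a directed path
$$G_1,\ s_1,\ G_2,\ \dots,\ s_{m-1},\ G_m,$$
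where each *stop* $s_i$ is a node and each *gap* $G_i$ is a subpath.

Number the occurrences of variables in constraints from $1$ to $2q$, and put
$$a_j(c)=(j-1)D+c,\qquad b_j(c)=4qD+1-a_j(c).$$
For occurrence $j$, the variable receives two tracks in $\mathcal N_1$, and the constraint receives two tracks in $\mathcal N_2$. If option $i$ of the selector gives the variable the value $c$, then $G_i$ has $a_j(c)$ nodes on the first track and $b_j(c)$ nodes on the second.

Each selector also has a *control track*, with empty gaps, in the network that does not contain its other tracks. For each $i<m$, the stop $s_i$ of each non-control track of the selector receives a new leaf. In the other network, these leaves (at least two) are those of a binary caterpillar whose root is a child of the stop $s_i$ of the control track.

**Frame.** Consider one of the networks. Suppose that it has $h$ tracks and that the other has $h'$. Add:

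- an *upper path* $r\to u_0\to\dots\to u_h$;
- a *lower tree*, made of a path $v_0\to\dots\to v_{h'}\to w_1\to\dots\to w_h$ and of edges $w_j\to y_j$ for $1\le j\le h$;
- the edge $u_0\to v_0$, an edge from $u_j$ to the first node of track $j$, and an edge from the last node of track $j$ to $y_j$.

Using new leaves, link $r$ to the last node of the other upper path. Likewise, link $w_h,y_1,\dots,y_h$ bijectively to the nodes $v_0,\dots,v_h$ of the other network.

**Rungs.** In a second version of the construction, we subdivide $w_j\to y_j$ once for each gap node of track $j$. We then add an edge from the $i$-th gap node to the $i$-th subdivision node. The subdivision nodes count as part of the lower tree.

**Lemma 4.** *Let $\Sigma=2q(4qD+1)$. In both versions, the constraints are satisfiable if and only if some common contraction has at least $\Sigma+2$ non-leaf nodes.*

*Proof.* **From a contraction to an assignment.** The two upper paths lie in one atom, and so do the two lower trees. Let $\top$ and $\bot$ be their images.

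In each caterpillar, the parent $x$ of the two lowest leaves is linked to stops on two different tracks. A connected set meeting two tracks meets the frame, so $x$ is mapped to $\top$ or $\bot$. The witness set containing $x$ then meets the frame, so it contains the whole path from the control stop to $x$. Hence all stops $s_i$ of a selector, and the corresponding caterpillar, have the same image, which is $\top$ or $\bot$.

If $\top=\bot$, then (O1) leaves a single node. Otherwise, each selector chooses an option $i$ such that the stops before $G_i$ go to $\top$ and those after it go to $\bot$. By (O1), all nodes outside the chosen gaps go to $\top$ or $\bot$.

The chosen gaps contain exactly $\Sigma$ nodes in each network. To reach $\Sigma+2$ nodes, each of them must form a witness set by itself. Then $M-\{\top,\bot\}$ is a disjoint union of paths. Their sizes are those of the chosen gaps of $\mathcal N_1$, and also those of the chosen gaps of $\mathcal N_2$. In each network, exactly one of these sizes lies in $((j-1)D,jD]$. So the variable and the constraint of occurrence $j$ choose the same value, for every $j$.

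**From an assignment to a contraction.** Choose the options given by the assignment. Contract what precedes the chosen gaps into the upper path, and what follows them into the lower tree, each caterpillar going with its stop. Both networks become the edge $\top\to\bot$ together with paths from $\top$ to $\bot$ of the same sizes. In the second version, each node of these paths also has an edge to $\bot$. Every leaf has the same parent in both results. ∎

The *scanwidth* [5] of a network is defined through rooted trees on its nodes in which the tail of each network edge is an ancestor of its head. The width of such a tree is the largest number of network edges entering one of its rooted subtrees, and the scanwidth is the minimum width.

**Theorem 5.** *MCNC is NP-hard on binary networks of treewidth 2 and scanwidth at most 3.*

*Proof.* The networks with rungs are binary and have polynomial size. Ignore the pendant trees. Track $j$ and the path from $w_j$ to $y_j$ form a series-parallel graph with terminals $u_j,w_j$. Replacing each of these graphs by an edge leaves a subdivided ladder, so the treewidth is 2.

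For the scanwidth, start with the path $r,u_0,v_0,\dots,v_{h'},u_1,w_1,\dots,u_h,w_h$. Below $w_j$, hang a path that lists track $j$, with each subdivision node just after its gap node, and ends with $y_j$. Hang leaves and caterpillars at their parents. Three edges enter the subtree of a subdivision node or of a node $w_j$ with $j<h$, and at most two enter any other subtree. ∎

**Theorem 6.** *MCNC is W[1]-hard when parameterized by the larger reticulation number $k$ of the two networks, even with maximum degree 3. Under ETH, it cannot be solved in time $g(k)n^{o(k/\log k)}$. The same holds for the level.*

*Proof.* Without rungs, the reticulation number of each network is its number of tracks, which lies between $4q$ and $6q$. The level is no larger. ∎

### 3.2 Lower bounds on the running time

Part (a) below is a direct consequence of a reduction in [1].

**Theorem 7.** *(a) Under ETH, MCNC cannot be solved in time $2^{o(k)}n^{O(1)}$ on level-$k$ networks without degree-2 nodes.*

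*(b) Under SETH, $\delta_{\rm MCC}$ cannot be computed in time $O(n^{2-\varepsilon})$ for any $\varepsilon>0$. This holds for weakly galled trees, and also for level-4 networks without degree-2 nodes.*

*Proof.* (a) The five-leaf reduction of [1, Section 3.2] turns a Set Splitting instance $(X,\mathcal A)$, with sets of size 3 covering $X$, into networks without degree-2 nodes and with $O(|X|+|\mathcal A|)$ edges. As recalled in [1, Section 3.1], ETH rules out time $2^{o(|X|+|\mathcal A|)}$ for these instances. The level is at most the number of edges.

(b) Call a DAG with one source $s$ and one sink $t$ a *bead* if each of its contractions is a node, an edge, or 2-connected. The union of two internally disjoint $s$–$t$ paths is a bead. So is any such DAG that contains the edge $s\to t$, because every node of a contraction lies on a path from the image of $s$ to that of $t$.

Let $A_0,A_1$ be non-isomorphic beads with $b+1$ nodes each. Their largest common contraction has $\sigma+1$ nodes, for some $\sigma<b$. For a binary string $x$, let $\mathcal N(x)$ be the series composition of $A_{x_1},A_{x_2},\dots$, with one leaf below the last node.

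A contraction of $\mathcal N(x)$ contracts each bead separately, and the beads not reduced to a node become its blocks, in order. Common contractions of $\mathcal N(x)$ and $\mathcal N(y)$ thus correspond to alignments of $x$ and $y$. It follows that $\delta_{\rm MCC}(\mathcal N(x),\mathcal N(y))$ is their edit distance with deletion cost $b$, matching cost $0$ and substitution cost $2(b-\sigma)$. Under SETH, the edit distance of binary strings has no $O(n^{2-\varepsilon})$ algorithm when the matching cost is zero and the other costs are positive constants [12, Theorem 1.2].

For weakly galled trees, take the two four-node cycles whose $s$–$t$ paths have lengths $2,2$ and $1,3$. For level 4, take a path $s\to x\to y\to z\to t$ with the edges $s\to t$, $s\to z$ and $x\to t$. Add $s\to y$ to obtain $A_0$, and $y\to t$ to obtain $A_1$. ∎

## 4 On blocks, splits, and dominated nodes

A *state* is a pair $(C_1,C_2)$ of nonempty connected closed sets $C_i\subseteq V(H_i)$ avoiding the roots. By Lemma 2, it suffices to compute $F$ on states.

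Let $B_i$ be the block of an edge entering $C_i$. Then $r_{B_i}\notin C_i$. Since $C_i$ is connected and closed, it is the union of the sets $T(u)$ with $u\in C_i\cap B_i$. We call $B_i$ its *top block*. In this section, the state is fixed.

A *split* is a pair $(Y_1,Y_2)$ of closed sets with $C_i\setminus B_i\subseteq Y_i\subseteq C_i$. It is determined by the sets $Y_i\cap B_i$. A solution $g$ is *compatible* with the split if, for $i=1,2$:

- the support of $g_i$ lies in $C_i$;
- $g_i$ cuts no edge with head in $Y_i$;
- the witness sets of $g_i$ remain connected when $Y_i$ is deleted.

The constant solution is always compatible. Let $G(Y_1,Y_2)$ be the best value of a compatible solution, and put
$$\Phi(Y_1,Y_2)=G(Y_1,Y_2)+\sum F(D_1,D_2).$$
The sum is over the components $D_1$ of $Y_1$ and $D_2$ of $Y_2$ such that $D_1\cap B_1=\emptyset$ or $D_2\cap B_2=\emptyset$. In each term, at least one top block is replaced by a child, so $\Phi$ can be used in a recursion.

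**Lemma 8.** *$F(C_1,C_2)\ge\Phi(Y_1,Y_2)$ for every split.*

*Proof.* Take an optimal compatible solution $g$, and an optimal solution for $F(Y_1,Y_2)$, with supports $X_i\subseteq Y_i$. From any node of $Y_i\setminus X_i$, we can walk upwards until we leave $Y_i$. This walk avoids $X_i$ and uses no edge cut by $g_i$. So the witness sets of $g_i$ remain connected when $X_i$ is deleted. Apply Lemmas 1 and 2. ∎

To see when equality holds, call $u\in B_1^\circ$ *dominated* (for the pair $B_1,B_2$) if there is $v\in B_2^\circ$ such that all partners of $u$ and of its descendants lie in $T(v)$. Since $u$ reaches a linked sink, $v$ is unique. The children of $u$ in $B_1$ are dominated by the same $v$. Dominated nodes of $B_2$ are defined symmetrically.

Fix an optimal solution $f$ for $(C_1,C_2)$, with image $M$. The set $Q=f_1(B_1)\cap f_2(B_2)$ contains the root. Let $g$ be the solution obtained by contracting each component of $M-Q$ into its unique neighbor (Lemma 3). Put
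$$X_i=f_i^{-1}(M-Q),\qquad Y_i^0=X_i\cup(C_i\setminus B_i).$$

**Lemma 9.** *(a) The map $g_i$ is constant on $T(u)$ for each $u\in B_i^\circ$, and $g$ is compatible with the split $(Y_1^0,Y_2^0)$.*

*(b) All nodes of $X_i\cap B_i$ are dominated.*

*(c) Let $(Y_1,Y_2)$ be a split with $Y_i\supseteq Y_i^0$, with which $g$ is compatible. Suppose that every node of $Y_i\setminus Y_i^0$ is dominated and is not a sink of $B_i$. Then $F(C_1,C_2)=\Phi(Y_1,Y_2)$.*

*Proof.* (a) By Lemma 3(b), $X_i$ is closed, and $g_i$ cuts no edge with head in $X_i$. By Lemma 3(a), $T(u)$ is mapped to $f_i(u)$ and to components of $M-f_i(B_i)$ attached to it. Each of these lies in a component of $M-Q$ that contains $f_i(u)$ or is attached to it. So $g_i$ is constant on $T(u)$.

After deleting $Y_i^0$, the witness set of a non-root node $z\in Q$ is $f_i^{-1}(z)\cap B_i$, which is connected. That of the root contains the parents of its members, so it is connected too.

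(b) Let $u\in X_1\cap B_1$. The component $K$ of $M-Q$ containing $f_1(u)$ meets $f_1(B_1)$, so it is a component of $M-f_2(B_2)$. Its preimage in $H_2$ lies in $C_2$, hence in $T(v)$ for one $v\in B_2^\circ$. As $K$ is closed, $v$ dominates $u$.

(c) We have $G(Y_1,Y_2)\ge|Q|-1$. Let $K$ be a component of $M-Q$, and let $D_i$ be the component of $Y_i$ containing its preimage. We show that $(D_1,D_2)$ occurs in the sum defining $\Phi$.

By symmetry, assume that $K$ is a component of $M-f_2(B_2)$. Its preimage in $H_2$ lies in $T(v)-v$ for some $v\in B_2^\circ$ with $f_2(v)\in Q$. Thus $v\notin Y_2^0$. If $v\notin Y_2$, then $D_2\subseteq T(v)-v$ avoids $B_2$, as required.

Otherwise, $v$ is dominated by some $u\in B_1^\circ$, and $v$ reaches a sink $w\ne v$ of $B_2$. The preimage of $K$ contains a linked node of $T(v)$, whose partners lie in $D_1\cap T(u)$. The set $T(w)$ also contains a linked node, whose partners lie in $T(u)$. So $T(u)$ has links to both $T(v)$ and $T(w)$, and $u$ is not dominated. By (b) and the hypothesis, $u\notin Y_1$. Hence $D_1\subseteq T(u)-u$ avoids $B_1$.

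For each pair $(D_1,D_2)$, keep the components $K$ assigned to it and contract the rest of $M$ into the root. This shows that the sum is at least $|V(M)|-|Q|$. Lemma 8 gives the reverse inequality. ∎

It remains to express $G$ in terms of the two top blocks alone. Let $R_i=B_i-Y_i$. For $u\in B_i$, define $A(u)\subseteq V(R_i)$ as follows:

- if $u\notin C_i$, then $A(u)=\{r_{B_i}\}$;
- if $u\in C_i\setminus Y_i$, then $A(u)=\{u\}$;
- if $u\in Y_i$, then $A(u)$ consists of the nodes outside $Y_i$ that have a child in the component of $Y_i$ containing $u$.

Let $\Lambda'$ contain $A(\pi_{B_1}(x))\times A(\pi_{B_2}(y))$ for each $(x,y)\in\Lambda$. Let it also link each node of $B_i\setminus C_i$ to the source of the other block.

**Lemma 10.** *$G(Y_1,Y_2)$ is the optimal value of the linked pair $(R_1,R_2,\Lambda')$.*

*Proof.* A compatible solution gives the same image to $x$ and to all of $A(\pi_{B_i}(x))$. Every edge it cuts has its head in $C_i\setminus Y_i$, and thus lies in $R_i$. A non-root witness set restricted to $R_i$ is that set minus $Y_i$, and the restricted root witness set contains the parents of its members. So the restriction is a solution of the same value.

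Conversely, take a solution of $(R_1,R_2,\Lambda')$. Each component of $Y_i$ contains a linked node, so each $A(u)$ lies in one witness set. The nodes of $B_i\setminus C_i$ are mapped to the root. Sending every $x$ to the image of $A(\pi_{B_i}(x))$ gives a compatible solution of the same value. ∎

## 5 A Dynamic Programming Algorithm for Level-$k$ Networks

### 5.1 Comparing two blocks

We solve the linked pair of Lemma 10 in three settings. We write $|R_i|$ for the number of nodes of $R_i$.

First consider two directed paths $P,P'$ with links between them. A pair of edges $(e,e')\in E(P)\times E(P')$ is *clean* if no link joins a node above one of them to a node below the other. A solution of value $m$ is the same as a *chain* of $m$ clean pairs, strictly increasing in both coordinates. Prefix sums find all clean pairs in time $O(|P||P'|)$. The usual recurrence for longest common subsequences finds a longest chain within any rectangle of pairs, in time proportional to its area.

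**Lemma 11.** *If each $R_i$ is an edge or a cycle, an optimal solution can be found in time $O(|R_1||R_2|)$.*

*Proof.* Write $R_i$ as the union of two directed paths $S_i,S_i'$ from its source to its sink, which coincide if $R_i$ is an edge. We may link the two sources and link the two sinks. In a solution of positive value, $S_1$ has the same image as $S_2$, and $S_1'$ the same image as $S_2'$, possibly after exchanging $S_2$ and $S_2'$. We try both cases.

A link between $S_1$ and $S_2'$ must then be mapped to the source or to the sink of $M$. The ends of these links divide each of $S_1$ and $S_2'$ into subpaths, called *windows*. All cut edges of $S_1$ lie in one window $I$, and all those of $S_2'$ lie in one window $I^*$. These links are respected exactly when the pairs in $I\times I^*$ are clean for $(S_1,S_2')$. Each window has at most one such mate, since it determines which dividing nodes of the other path go to the source. Similarly, the cut edges of $S_2$ lie in a window $J$, and those of $S_1'$ lie in its mate $J^*$.

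Once $I$ and $J$ are fixed, the two sides are independent. Let $m$ be the length of a longest chain for $(S_1,S_2)$ in $I\times J$, and $m'$ that of a longest chain for $(S_1',S_2')$ in $J^*\times I^*$. The best value is $m+m'-1$, provided that $m,m'\ge1$. The rectangles $I\times J$ are pairwise disjoint, and so are the rectangles $J^*\times I^*$. This gives the time bound. ∎

**Lemma 12.** *For any split, an optimal solution of $(R_1,R_2,\Lambda')$ can be found in time $n^{O(k)}$.*

*Proof.* The graph $R_i$ is a union of initial parts of the $O(k)$ threads of $B_i$. In a solution, call a node of $M$ *major* if one of its two witness sets contains an end of such a path. There are $O(k)$ major nodes. Any witness set without such an end is a subpath inside one thread. By (O1), only $O(k)$ cut edges are therefore incident with major witness sets.

Deleting these edges leaves $O(k)$ components in each $R_i$. They are the major witness sets, and subpaths inside threads whose images are the maximal paths of non-major nodes. In particular, the components of $R_1$ and $R_2$ correspond bijectively.

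We enumerate the deleted edges and the bijection, and check that contracting each component to a node gives a solution. Whenever two corresponding components are subpaths inside threads, we refine them by a longest chain of clean pairs. The result is still a solution, since such a subpath is entered only at its first node and left only at its last. For the right choice, it is optimal. ∎

Call a node of $R_i$ *plain* if it is linked and has exactly one parent and one child.

**Lemma 13.** *If at most $\kappa$ edges of $R_1$ and $R_2$ are incident with non-plain nodes, where $\kappa\ge1$, then an optimal solution can be found in time $2^{O(\kappa)}|R_1||R_2|$.*

*Proof.* **Marking.** Mark the non-plain nodes and their neighbors. Then mark one partner of each linked node marked so far. A *segment* is a directed path between two marked nodes with unmarked interior. There are $O(\kappa)$ marked nodes and segments, and the segments partition the edges. Moreover:

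- (P1) all nodes of a segment with nonempty interior are linked, including its ends;
- (P2) every marked linked node has a marked partner.

Consider a solution and a node $z$ of its image. We claim that if one witness set $W$ of $z$ contains a marked node, then so does the other. If the other does not, then its nodes are linked, so $W$ contains a linked node. As $W$ is connected and contains a marked node, (P1) shows that it contains a marked linked node. This contradicts (P2).

Call $z$ *major* if its witness sets contain marked nodes, and *minor* otherwise. The witness sets of a minor node are subpaths in the interior of segments. Each segment has one of three types:

- *contracted*, if its image is one node;
- *direct*, if its image is one edge;
- *subdivided*, if its image is a longer path, whose interior nodes are then minor.

**The major nodes.** We try all $2^{O(\kappa)}$ assignments of types in which subdivided segments have nonempty interior. The contracted segments join the marked nodes of $R_i$ into *classes*. Let $Q_i$ be the digraph that the direct segments define on these classes.

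In a solution with the given types, $Q_i$ is the subgraph induced by the major nodes. So there must be an isomorphism $\varphi:Q_1\to Q_2$ that respects all links between marked nodes. By (P2), this condition prescribes $\varphi$ on the *anchored* classes, namely those containing a marked linked node. We look for $\varphi$ with Babai's quasipolynomial isomorphism test [13], in time $2^{O(\kappa)}$, and use it to identify $Q_1$ with $Q_2$.

Next, add one edge for every subdivided segment of $R_1$ or $R_2$. The resulting digraph must be acyclic and loopless. If a test fails, we discard the assignment. By (P1), the added edges join anchored classes, so this test does not depend on the choice of $\varphi$.

**The minor nodes.** We give each interior node of a non-contracted segment a label $\lambda\in\{0,1,2\}$. Label 0 sends the node to the class of the first end of the segment, label 2 sends it to the class of the last end, and label 1 makes it minor. Marked nodes and nodes of contracted segments go to their own class.

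Consider the atoms of the linked pair $(R_1,R_2,\Lambda')$. An atom meets each segment in a subpath. Call an atom *free* if it has no marked node and meets exactly one segment of each graph. We impose three conditions.

- **(C1)** Along a non-contracted segment, with its ends read as 0 and 2, the labels are nondecreasing. A direct segment has no label 1, and a subdivided segment has no jump from 0 to 2.
- **(C2)** Suppose that all nodes of an atom are interior to non-contracted segments running from the same class to the same class. Then they have the same label, which may be 1 only if the atom is free. For any other atom, all its nodes are sent to one class.
- **(C3)** If an edge joins two free atoms that meet different segments of the other graph, then its ends are not both labeled 1.

In the second case of (C2), at most one class is available to all nodes of the atom, because no two segments join the same two classes in opposite directions. So this case fixes the labels or discards the assignment. An atom with several nodes contains a linked node, for which only anchored classes are available. Hence these conditions do not depend on $\varphi$ either.

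Every solution with the given types yields such a labeling. Condition (C1) is immediate. For (C2), use (O2), and note that an atom mapped to a minor node is free and that its two segments have the same image. For (C3), note that adjacent minor nodes come from a single segment in each graph. The number of minor nodes is at most the number of atoms labeled 1.

Conversely, take a labeling that satisfies the conditions, and make each atom labeled 1 into a node of its own. All witness sets are connected, and links are respected by (C2). On a subdivided segment $S$ of $R_1$, the atoms labeled 1 are consecutive, and there is at least one. By (C3), they all meet the same segment $S'$ of $R_2$. By (C1) and (C2), $S'$ is subdivided and has the same end classes as $S$. By symmetry, $S'$ meets no other atom labeled 1. These atoms occur in the same order on $S$ and $S'$, since they are distinct strong components. So $S$ and $S'$ have the same image. The direct segments give $Q_1=Q_2$, and the common image is acyclic by the earlier test. We thus have a solution with one minor node per atom labeled 1.

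**Optimizing the labels.** Introduce Boolean variables $p_x$ for "$\lambda(x)\ge1$" and $q_x$ for "$\lambda(x)=2$", with $q_x\Rightarrow p_x$. For an edge $x\to y$ of a segment:

- monotonicity is $p_x\Rightarrow p_y$ and $q_x\Rightarrow q_y$;
- forbidding a jump from 0 to 2 is $q_y\Rightarrow p_x$;
- condition (C3), given monotonicity, is $p_x\Rightarrow q_y$.

Forbidding label 1 at $x$ is $p_x\Rightarrow q_x$. The remaining conditions are equalities and constants. This gives $O(|R_1|+|R_2|+\kappa)$ implications. We maximize $\sum(p_x-q_x)$, with one node $x$ for each free atom in the first case of (C2).

After propagating constants, this is a maximum-weight closure problem, which reduces to one minimum cut [9]. The flow value is at most the number of free atoms, hence at most $\min(|R_1|,|R_2|)$. Augmenting paths therefore take time $O(\kappa|R_1||R_2|)$. ∎

### 5.2 The recurrence

**Theorem 14.** *A maximum common contraction of two networks of level at most $k$ can be computed*

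*(a) in time $n^{O(k)}$;*

*(b) in time $2^{O(k+d)}n^2$, if no block contains more than $d$ degree-2 nodes;*

*(c) in time $O(n^2)$, if both networks are weakly galled trees.*

*Proof.* By Lemma 2, the optimal value is the sum of $F(B_1^\downarrow,B_2^\downarrow)$ over the pairs of blocks whose sources are the roots. We compute $F$ with memoization, as the maximum of $\Phi$ over a family of splits. By Lemma 8, this is correct as soon as the family contains a split satisfying Lemma 9(c). The contraction itself is recovered by gluing. We use the notation of that lemma.

**Case (a).** Use all splits, among which is $(Y_1^0,Y_2^0)$. A closed subset of a block is determined by one position on each thread. So there are $n^{O(k)}$ states and splits, and Lemma 12 computes $G$.

**Case (b): canonical splits.** Call $u\in B_i^\circ$ *simple* if it has one parent and one child in $B_i$ and is not a degree-2 node of $\mathcal N_i$. In that case, $T(u)$ contains a linked node. Only $O(k+d)$ edges of $B_i$ are incident with non-simple nodes.

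A *strand* is a maximal directed path $x_1,\dots,x_m$ of simple dominated nodes. It is a final part of a maximal path of simple nodes, so there are $O(k+d)$ strands. A set of dominated nodes that is closed within $B_i$ is *canonical* for $(B_1,B_2)$ if it contains $x_2,\dots,x_m$ whenever it meets such a strand. There are $2^{O(k+d)}$ canonical sets. We use the splits in which both sets $Y_i\cap B_i$ are canonical.

Every state reached is then $(B_1^\downarrow,B_2^\downarrow)$ or, up to symmetry, of the form $(C_1,B_2^\downarrow)$. In the second form, $C_1\cap B_1$ is a component of a canonical set for $(B_1,B_2^+)$, where $B_2^+$ is the parent of $B_2$. So each pair of blocks has $2^{O(k+d)}$ states.

Since $B_2^\downarrow\subseteq T(r_{B_2})$, a node of $B_1$ dominated for $(B_1,B_2)$ is also dominated for $(B_1,B_2^+)$. A strand of $B_1$ for the first pair is thus a final part of a strand for the second. Consequently, in every state reached:

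> $(*)$ if $C_i$ meets a strand $x_1,\dots,x_m$, then it contains $x_2,\dots,x_m$.

**Case (b): correctness.** For every strand that meets $X_i$, add $x_2,\dots,x_m$ to $Y_i^0$, and call the result $Y_i$. By $(*)$, this gives a split. It is canonical by Lemma 9(b), and the added nodes are dominated and are not sinks.

All nodes of a strand of $B_1$ are dominated by the same $v$, and each $T(x_j)$ has a link to $T(v)$. By Lemma 9(a), $g_1$ maps the whole strand to $g_2(v)$. So $g_1$ cuts no edge entering an added node. In $H_1-Y_1^0$, the nodes added from a strand form a pendant path attached at $x_1$, so deleting them keeps the witness sets connected. The same holds in $H_2$. Hence $g$ is compatible with $(Y_1,Y_2)$, and Lemma 9(c) applies.

**Case (b): running time.** The sets $T(u)$ are the subtrees of a rooted tree on $V(H_i)$. Subtree sums therefore count the links between $T(u)$ and $T(v)$, for all $u$ and $v$, in total time $O(n^2)$. For each pair of blocks, these counts give the projections of the links, and then the dominated nodes, in time $O(k|B_1||B_2|)$.

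A simple node of $R_i$ is plain unless its child lies in $Y_i$. This exception occurs at most once per maximal path of simple nodes. So Lemma 13 applies with $\kappa=O(k+d)$.

Let $c(B)$ be the number of children of a block $B$. The set $Y_i$ has at most $k+c(B_i)$ components, since each component meeting $B_i$ contains a sink of $B_i$. The time spent on a pair of blocks is thus
$$2^{O(k+d)}\,(|B_1|+c(B_1))\,(|B_2|+c(B_2)).$$
As $\sum_B(|B|+c(B))=O(n)$, the total is $2^{O(k+d)}n^2$.

**Case (c).** Use the splits in which each $Y_i\cap B_i$ is empty or consists of all dominated nodes. The dominated nodes of a cycle form a connected set. As in case (b), each pair of blocks then has $O(1)$ states, and each $C_i$ contains all dominated nodes of $B_i$. If both sets $Y_i\cap B_i$ are empty, compute $G$ by Lemma 11. Otherwise, use the lower bound 0 in place of $G$.

The image of $B_i$ is a node, an edge or a cycle. If $|Q|\ge2$, this image lies in $Q$, because each component of $M-Q$ has only one neighbor. So $X_i\cap B_i=\emptyset$, and we try $(Y_1^0,Y_2^0)$ with its exact value of $G$.

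If $|Q|=1$, then $g$ is constant, has value 0, and is compatible with every split. Add all dominated nodes of $B_i$ to $Y_i^0$ whenever $X_i$ meets $B_i$. The unique sink of $B_i$ was already in $X_i$, so the proof of Lemma 9(c) shows that the sum in $\Phi$ alone attains the optimum. The time analysis of case (b) gives $O(n^2)$. ∎

## 6 A Linear-Time Algorithm for Weakly Galled Trees

In this section, both networks are weakly galled trees without degree-2 nodes. Each block $B$ of $H_i$ has a unique sink $t_B$. The nodes of $B^\circ-t_B$ lie on two *sides*, which we call left and right. Both sides are empty for a bridge. List $B^\circ$ as the left side downwards, then $t_B$, then the right side upwards.

For $u\in B^\circ$, let $P(u)$ be the set of leaves whose parent lies in $T(u)$. It is nonempty. A *cluster* of $B$ is the union of the sets $P(u)$ over an interval of the list that contains $t_B$. Clusters play the role of the 1-clades and 2-clades of [1]. They have three properties.

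- **(K1)** The clusters of a block are closed under union and intersection.
- **(K2)** If $B'$ is a proper descendant of $B$, its clusters all lie in one set $P(u)$ with $u\in B^\circ$. Clusters of incomparable blocks are disjoint. Hence clusters of different blocks of a network are nested or disjoint.
- **(K3)** If $C$ is a cluster of $B$ and of a proper descendant of $B$, then $C=P(t_B)$. At most three blocks of a network have $C$ as a cluster, and they are consecutive.

The first two are immediate. For (K3), we have $P(t_B)\subseteq C\subseteq P(u)$, so $u=t_B$. A block strictly between two blocks with cluster $C$ has $C$ as its only cluster, and is therefore a bridge. Two consecutive such bridges would meet at a degree-2 node.

Let $w(B_1,B_2)$ be the best value of a solution that cuts only edges of $B_1$ and $B_2$. If such a solution has positive value, the leaves attached to its supports form a common cluster of the two blocks, its *top cluster*. Conversely, each common cluster is the top cluster of a solution of value 1. Let $\mathcal G$ be the bipartite graph on the blocks of $H_1$ and $H_2$ that joins two blocks when they have a common cluster, with weights $w$.

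**Lemma 15.** *The optimal value is the maximum weight of a matching in $\mathcal G$.*

*Proof.* **From a solution to a matching.** The image of a block is a node, an edge or a cycle. By Lemma 3(a), in the last two cases it is a block of $M$, and it receives no edge from another block of the same network. So each block $\beta$ of $M$ is the image of exactly one $B_1$ and one $B_2$, and these pairs form a matching. Contracting the components of $M-\beta$ into their neighbors shows that $w(B_1,B_2)\ge|\beta|-1$. The numbers $|\beta|-1$ sum to $|V(M)|-1$.

**From a matching to a solution.** Take an optimal solution for each matched pair, and group the pairs by top cluster $C$. By (K3), the blocks of a group are linearly ordered in each network, and all but the lowest have $C=P(t_B)$. So a pair of value greater than 1 must consist of the two lowest blocks of its group. Match the blocks of each group anew in top-down order, giving each new pair the solution of value 1 with top cluster $C$. The total value is unchanged.

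Now glue the solutions by decreasing $|C|$, and top-down within each group. Suppose that we are adding the solution of $(B_1,B_2)$, with top cluster $C$ and supports $X_i$. No earlier block is $B_i$. No earlier block has its source in $X_i$ either, since its top cluster would lie in $C$ and it would come later in the order. So the current solution is constant on $B_i\cup X_i$. Since $B_i-X_i$ is connected and contains all neighbors of $X_i$, Lemma 1 applies. ∎

Let $C_0\subset\dots\subset C_m$ be a maximal chain of common clusters of $B_1$ and $B_2$, and call the sets $C_j\setminus C_{j-1}$ *steps*. A step is *straight* if its leaves hang only from the left sides of both blocks, or only from the right sides of both. It is *crossed* if they hang only from the left side of one block and only from the right side of the other.

**Lemma 16.** *$w(B_1,B_2)-1$ is the largest number of consecutive steps that are all straight or all crossed.*

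*Proof.* Exchanging the sides of $B_2$ exchanges straight and crossed steps. Suppose that the steps from $C_a$ to $C_b$ are straight. Take as witness sets the nodes carrying $C_a$, the nodes carrying each of these steps, and all remaining nodes. Both blocks give the same image, so $w(B_1,B_2)\ge b-a+1$.

Conversely, take a solution of value $p+1$ with $p\ge1$. Its image is a cycle, and we may assume that the left sides of $B_1$ and $B_2$ map to the same side of it. Let $C^+$ be its top cluster, and let $C^-$ be the cluster at its sink.

Every common cluster $C$ is the union of $C_0$ and some steps. Indeed, $C_0\subseteq C\subseteq C_m$, and if $C$ divided a step, then $(C\cap C_j)\cup C_{j-1}$ would extend the chain. The leaves of each of the $p$ side nodes of the image form a nonempty difference of two common clusters. So $C^+\setminus C^-$ is a union of at least $p$ steps, all straight.

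A step that is not straight meets a left side in one block and a right side in the other. It thus shares a side with every straight step. If it lies in $C^-$, it is lower on that side than each step of $C^+\setminus C^-$, so it precedes them all in the chain. Otherwise it avoids $C^+$ and follows them all. Hence these steps belong to one run of straight steps. ∎

**Theorem 17.** *For two weakly galled trees without degree-2 nodes, $\delta_{\rm MCC}$ can be computed in time $O(n)$.*

*Proof.* **Cluster queries.** Number the leaves of each network by a depth-first traversal that follows the list of each block. Every cluster is then an interval. After linear preprocessing, range-minimum and lowest-common-ancestor queries take constant time [14].

Given an interval of one network, we can then find in constant time the smallest cluster of the other network that contains it, or learn that there is none. Range queries give its first and last leaves in the other numbering. Their lowest common ancestor, in the tree of blocks and nodes, gives the lowest block with a cluster containing both. The smallest such cluster comes from the shortest interval of the list that contains the sink and the nodes above these two leaves. By (K3), the at most two other blocks having this cluster are found by moving upwards.

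**One chain per block.** Call a set *shared* if it is a cluster in both networks. Fix a block $B$ of $H_2$. Starting from a cluster of $B$, repeatedly take the smallest enclosing cluster of $H_1$, and then of $H_2$. Each round has one of three outcomes:

- the set is unchanged, and is the smallest shared cluster containing the starting set;
- the set becomes a cluster of $B$ with more nodes;
- a query fails or the set is no longer a cluster of $B$, and no shared cluster of $B$ contains the starting set.

A search from $P(t_B)$ gives the smallest shared cluster of $B$, if there is one. Given a shared cluster $C$ of $B$, every larger one contains one of the at most two clusters obtained by adding a node to $C$. Run the searches from these clusters simultaneously. Always advance one whose cluster has the fewest nodes, drop a search that fails, and stop when the advanced search is unchanged.

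The result has the fewest nodes among the shared clusters of $B$ that strictly contain $C$. The number of rounds is proportional to the number of nodes gained. Both searches fail only once, at a cost of $O(|B|)$. So we obtain a maximal chain of shared clusters of $B$ in time $O(|B|)$.

**Computing $\mathcal G$.** Let $B_1$ be a block of $H_1$. The members of the chain of $B$ that are clusters of $B_1$ form a maximal chain of common clusters of $B_1$ and $B$. Indeed, a common cluster comparable with all of them is comparable with the other members by (K2), since all contain $P(t_B)$. So it belongs to the chain.

Each member is a cluster of at most three blocks of $H_1$, and the type of a step is read from the ends of the intervals. Lemma 16 thus gives all edges and weights of $\mathcal G$ in time $O(n)$.

**Computing the matching.** By (K2), the union $\mathcal L$ of all chains is a laminar family. In its inclusion forest, give each $C$ the bag of blocks that have $C$ as a cluster. Bags have at most six elements by (K3), and each edge of $\mathcal G$ lies in a bag.

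The members of $\mathcal L$ that are clusters of a given block $B$ intersect, so they form a chain. A member lying between two of them is also a cluster of $B$. Indeed, if it is a cluster of another block of that network, then by (K2) it lies in $P(t_B)$ or contains every cluster of $B$, so it equals one of the two.

The bags therefore form a tree decomposition, and $\mathcal G$ has treewidth at most 5. On graphs of bounded treewidth, a maximum-weight matching can be found in linear time [15, 16]. Lemma 15 concludes the proof. ∎

## 7 Conclusion and discussion

Maximum common contractions can be computed in polynomial time for every fixed level. Without degree-2 nodes, the problem is fixed-parameter tractable in the level, and on weakly galled trees it takes linear time, as the Robinson–Foulds distance does on trees. The assumption on degree-2 nodes is needed for both conclusions, unless FPT = W[1] in the first case and unless SETH fails in the second. Bounding the treewidth or the scanwidth does not make the problem tractable, even for binary networks.

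Two gaps remain in our bounds. With degree-2 nodes, the exponent $O(k)$ of Theorem 14(a) and the lower bound of Theorem 6 differ by a logarithmic factor. Without them, we do not know whether levels 2 and 3 admit subquadratic algorithms. We have not addressed the number of contractions as a parameter, nor the contraction-expansion distance of [1].

## References

[1] B. Marchand, N. Tahiri, S. Golpaigani Fard, O. Tremblay-Savard, M. Lafond. Finding maximum common contractions between phylogenetic networks. arXiv:2405.16713. Preliminary version in WABI 2024.

[2] D. F. Robinson, L. R. Foulds. Comparison of phylogenetic trees. *Math. Biosci.* 53 (1981), 131–147.

[3] W. H. E. Day. Optimal algorithms for comparing trees with labeled leaves. *J. Classification* 2 (1985), 7–28.

[4] C. Choy, J. Jansson, K. Sadakane, W.-K. Sung. Computing the maximum agreement of phylogenetic networks. *Theoret. Comput. Sci.* 335 (2005), 93–107.

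[5] V. Berry, C. Scornavacca, M. Weller. Scanning phylogenetic networks is NP-hard. SOFSEM 2020.

[6] J. Matoušek, R. Thomas. On the complexity of finding iso- and other morphisms for partial $k$-trees. *Discrete Math.* 108 (1992), 343–364.

[7] M. Lafond, B. Marchand. The parameterized landscape of labeled graph contractions. WADS 2025.

[8] Y. Mathur, P. Tale. A finer view of the parameterized landscape of labeled graph contractions. FSTTCS 2025.

[9] J.-C. Picard. Maximal closure of a graph and applications to combinatorial problems. *Management Sci.* 22 (1976), 1268–1272.

[10] T. Uno, M. Yagiura. Fast algorithms to enumerate all common intervals of two permutations. *Algorithmica* 26 (2000), 290–309.

[11] D. Marx. Can you beat treewidth? *Theory Comput.* 6 (2010), 85–112.

[12] K. Bringmann, M. Künnemann. Quadratic conditional lower bounds for string problems and dynamic time warping. FOCS 2015. arXiv:1502.01063.

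[13] L. Babai. Graph isomorphism in quasipolynomial time. STOC 2016.

[14] M. A. Bender, M. Farach-Colton. The LCA problem revisited. LATIN 2000.

[15] H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25 (1996), 1305–1317.

[16] S. Arnborg, J. Lagergren, D. Seese. Easy problems for tree-decomposable graphs. *J. Algorithms* 12 (1991), 308–340.
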